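\documentclass[reqno,12pt]{amsproc}
\usepackage{amssymb,amsmath,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lead}{top}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal exponents in Strassen's Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 06F25, 16Y60; Secondary: 14P10.}

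\begin{abstract}
Strassen's Positivstellensatz and its generalization by Fritz turn inequalities that hold under all monotone homomorphisms to $\R_+$ into approximate inequalities in a preordered semiring, involving a catalyst or large powers. Here, we make these results quantitative whenever the inequality follows from finitely many relations, and hence for all finitely presented semirings of polynomial growth. If the relations have {\L}ojasiewicz exponent $L$, then up to logarithmic factors, accuracy $\eps$ is reached with a catalyst of size $\eps^{-L/2}$ or with $\eps^{-1-L/2}$ copies, and the $o(n)$ in Strassen's theorem is at most $n^{L/(L+2)}$. All three exponents are optimal for every rational $L\ge1$. For the version with tropical homomorphisms, the worst-case order of the $o(n)$ is exactly $n/\log n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of asymptotic spectra rests on a separation theorem which Strassen proved in his work on matrix multiplication~\cite{strassen,zuiddam,WZ}. It concerns a preordered semiring whose nonzero elements are bounded above and below by scalars. Two elements satisfy $f(x)\ge f(y)$ for all monotone homomorphisms $f$ to $\R_+$ if and only if
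\begin{equation}\label{intro}
	2^{k_n}x^n\ge y^n\qquad\text{with } k_n=o(n).
\end{equation}
Fritz~\cite{fritz} extended this to semirings of polynomial growth. He also showed that one may use a \emph{catalyst} in place of large powers, meaning an element $z$ for which $zx\ge zy$ holds up to an error $\eps$. We recall his result as Theorem~\ref{fritz_thm}. Neither theorem says how small $k_n$ is, how many copies are needed for a given error, or how complicated the catalyst must be.

Without a finiteness assumption, $k_n/n$ can tend to zero arbitrarily slowly (Example~\ref{no_rate}). We therefore suppose that the inequalities $f(x)\ge f(y)$ follow from finitely many relations of the semiring. This is automatic if the semiring is finitely presented. The implication then has a {\L}ojasiewicz exponent $L\ge1$, and our Theorem~\ref{main} and Corollary~\ref{strassen_rate} give the bounds
\[
	\text{size of the catalyst: } \eps^{-L/2},\qquad
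	\text{number of copies: } \eps^{-1-L/2},\qquad
	k_n:\ n^{L/(L+2)},
\]
each up to a power of a logarithm. In the nondegenerate case $L=1$, the $o(n)$ in~\eqref{intro} thus becomes $n^{1/3+o(1)}$. For every rational $L\ge1$, one semiring with three generators shows that none of the three exponents can be lowered (Theorem~\ref{optimal}). We have not been able to decide whether the logarithmic factors are necessary.

In later work, Fritz~\cite{partI} found a second generalization of~\eqref{intro}, in which $2$ is replaced by a power universal element and tropical homomorphisms are tested as well. For finitely presented semirings, we deduce $k_n=O(n/\log n)$ in that theorem, and we show that this order is attained (Theorem~\ref{tropical}).

\subsection*{Relation to the existing literature}

The following remarks locate our results and name the sources of the methods.

\begin{enumerate}
\item Strassen's theorem has been generalized further by Vrana~\cite{vrana,vrana2}, Fritz~\cite{partI,partII}, and Zheng and Zhi~\cite{ZZ}. These works enlarge the class of semirings or sequences which can be compared. As far as we know, none of them bounds $k_n$ or the size of a catalyst. We take from~\cite{fritz} the chaining arguments which remove an additive catalyst and which turn a multiplicative one into an inequality between powers.
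\item Our main tool, Theorem~\ref{core}, refutes a system of polynomial inequalities with infeasibility margin $\eta$ by multipliers which have nonnegative coefficients and degree about $\eta^{-1/2}$. For a single polynomial in one variable, the square root is visible in the classical bounds of Meissner and Curtiss on Poincar\'e multipliers; see~\cite{HR}. The bound of Powers and Reznick~\cite{PR} for P\'olya's multiplier has order $\eta^{-1}$. {\L}ojasiewicz exponents are a standard parameter in effective Positivstellens\"atze for polynomial rings; see~\cite{HVZ} for recent results. In a semiring we must also control the integers in a certificate, since we can neither divide nor subtract.
\item Gaining a square root by localizing to suitably shaped boxes is inspired by the inequality of Fefferman and Phong~\cite{FP}. We select the box by maximizing a penalized function, as in the theory of viscosity solutions~\cite{CL}.
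\item Covering most of a semialgebraic set by polylogarithmically many analytic charts is an idea of Yomdin; see~\cite{yomdin,CFY,BN}. We need charts whose coordinate directions are uniformly independent. We construct them from Kurdyka's $L$-regular cells~\cite{kurdyka,KP} and the Bernstein inequality for algebraic functions~\cite{RY}.
\end{enumerate}

\section{A quantitative Positivstellensatz for preordered semirings}

All semirings are commutative. A \emph{preordered semiring} $S$ carries a preorder which is preserved by adding and by multiplying with any element. We always assume $1\ge0$, so that all elements are nonnegative. We also assume $0\not\ge1$, since otherwise every inequality holds in $S$. We write $X=(X_1,\dots,X_d)$, and $T$ is a single variable. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ compare real numbers up to constant factors.

\begin{defn}[\cite{fritz}]
An element $u\ge1$ of $S$ is \emph{polynomially universal} if each nonzero $x\in S$ satisfies $p(u)\ge x$ and $p(u)x\ge1$ for some $p\in\N[T]$. It is \emph{power universal} if $p$ can always be taken to be a power of $T$. We call $S$ \emph{Strassen preordered} if $\N\to S$ is an order embedding and $1$ is polynomially universal.
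\end{defn}

This is the theorem that we improve.

\begin{thm}[{Fritz~\cite[Theorem~2.12]{fritz}}]\label{fritz_thm}
Let $S$ have characteristic zero and a polynomially universal element $u$, and let $x,y\in S$ be nonzero. Then the condition
\begin{enumerate}
\item\label{hom} $f(x)\ge f(y)$ for all monotone homomorphisms $f:S\to\R_+$
\end{enumerate}
is equivalent to the existence, for all $r\in\R_+$ and $\eps>0$, of a certificate of any one of the following types. Here $p\in\N[T]$, $m,n\in\N_{>0}$, and $z\in S$ is nonzero.
\begin{enumerate}[resume]
\item\label{add} $mzx+p(u)z\ge mzy$ and $p(r)\le\eps m$.
\item\label{cat} $p(u)zx\ge mzy$ and $p(r)\le(1+\eps)m$.
\item\label{pow} $p(u)x^n\ge my^n$ and $p(r)\le(1+\eps)^nm$.
\end{enumerate}
\end{thm}

To measure certificates, we define the \emph{size} of a nonzero polynomial $Z$ with coefficients in $\N$ by
\[
	\size Z:=\deg Z+\lceil\log_2 Z(1,\dots,1)\rceil,
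\]
and we put $\size0:=0$. This bounds the degree and the number of digits of the coefficients, and it is subadditive under products. Given $g=(g_1,\dots,g_d)\in S^d$, a certificate of type~\ref{add} or~\ref{cat} has \emph{size at most $R$} if $z=Z(g,u)$ for some $Z\in\N[X,T]$ and each of $Z$, $p$ and $m$ has size at most $R$.

\begin{rem}\label{bounds}
For nonzero $g_1,\dots,g_d,x,y$, fix $\pi\in\N[T]$ with $\pi(0)\ge2$ such that $v:=\pi(u)$ satisfies $v\ge h$ and $vh\ge1$ for all $h\in\{g_1,\dots,g_d,x,y,u\}$. Then every nonzero $Z\in\N[X,T]$ satisfies
\begin{equation}\label{size_bound}
	v^{\size Z}\ge Z(g,u),\qquad v^{\size Z}Z(g,u)\ge1.
\end{equation}
In particular, $Z(g,u)\neq0$.
\end{rem}

\begin{defn}
A \emph{finite system} in $S$ consists of nonzero $g_1,\dots,g_d\in S$ and finitely many pairs $p_i,q_i\in\N[X]$ with $p_i(g)\ge q_i(g)$. Its \emph{violation} at $s\in\R_{>0}^d$ is
\[
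	\nu(s):=\max\Big\{0,\ \max_i\big(q_i(s)-p_i(s)\big)\Big\}.
\]
The system \emph{forces} $x\ge y$ if $x=\hat x(g)$ and $y=\hat y(g)$ for $\hat x,\hat y\in\N[X]$ such that $\nu(s)=0$ implies $\hat x(s)\ge\hat y(s)$. It does so \emph{with exponent $L$}, where $L\ge1$ is rational, if for every compact $B\subseteq\R_{>0}^d$ there is $C_B$ with
\[
	\hat y(s)-\hat x(s)\le C_B\,\nu(s)^{1/L}\qquad(s\in B).
\]
\end{defn}

We call $S$ \emph{finitely presented} if it is $\N[X]$ with the least semiring preorder containing $1\ge0$ and finitely many inequalities $p_i\ge q_i$. Equations can be recorded as pairs of inequalities. A presentation is a finite system with $g=X$.

\begin{lem}\label{loj}
A finite system which forces $x\ge y$ does so with some exponent. If $S$ is finitely presented and has a polynomially universal element, then~\ref{hom} holds if and only if the presentation forces $x\ge y$.
\end{lem}

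\begin{proof}
On the locally closed set $\R_{>0}^d$, the continuous semialgebraic function $\max\{\hat y-\hat x,0\}$ vanishes wherever $\nu$ does. By the {\L}ojasiewicz inequality~\cite[Theorem~2.6.6]{BCR}, one of its powers is the product of $\nu$ and a continuous function. This proves the first claim. In the second situation, the monotone homomorphisms are the evaluations at the zeros of $\nu$, since~\eqref{size_bound} prevents them from vanishing on a generator.
\end{proof}

For instance, $L=1$ works whenever the distance to $\{\nu=0\}$ is locally $O(\nu)$. We can now state our main result.

\begin{thm}\label{main}
Let $S$ be a preordered semiring with a polynomially universal element $u$, and let $x,y\in S$ be nonzero. Suppose that a finite system forces $x\ge y$ with exponent $L$. Then there is $C$ such that for all $r\ge2$ and $0<\eps\le\frac14$, the following hold with
\[
	R:=r^C\,\eps^{-L/2}\,\big(\log\tfrac1\eps\big)^C.
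\]
\begin{enumerate}[label=(\roman*)]
\item There are certificates of types~\ref{add} and~\ref{cat} of size at most $R$.
\item There is a certificate of type~\ref{pow} for every $n\ge R/\eps$.
\end{enumerate}
In particular, if $S$ is finitely presented, then~\ref{hom} alone implies these bounds for some $L$.
\end{thm}

The proof occupies Section~\ref{proofs}.

\begin{rem}
Theorem~\ref{main} also gives the difficult implication \ref{hom}$\Rightarrow$\ref{cat} of Theorem~\ref{fritz_thm} for arbitrary $S$. Assume~\ref{hom} and fix integers $r,M\ge2$. For each nonzero $h\in S$, choose $\pi_h\in\N[T]$ with $\pi_h(u)\ge h$ and $\pi_h(u)h\ge1$. No point $f$ of the compact space $\prod_h[\pi_h(2r)^{-1},\pi_h(2r)]$ respects all polynomial inequalities valid in $S$ and has $Mf(y)\ge(M+1)f(x)$. So finitely many of these inequalities already exclude such a point. Add the inequalities defining $\pi_h$ for the elements involved, and one of the form $q(u)x\ge y$. By distinguishing whether the value of $u$ exceeds $2r$, we see that the resulting system forces
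\[
	\big((M+1)(2r)^k+Mu^kq(u)\big)\,x\ge M(2r)^k\,y
\]
for every $k$. Now apply Theorem~\ref{main} to this pair, with $M$ and $k$ large.
\end{rem}

For Strassen preordered $S$ and nonzero $x,y$, let $k_n$ denote the least $k\in\N$ with $2^kx^n\ge y^n$.

\begin{cor}\label{strassen_rate}
If $S$ is Strassen preordered and a finite system forces $x\ge y$ with exponent $L$, then
\[
	k_n\lesssim n^{L/(L+2)}(\log n)^{O(1)}\qquad(n\ge3).
\]
\end{cor}

\begin{proof}
Take $u=1$ and $r=2$. A certificate of type~\ref{cat} and size at most $R$ gives $m'zx\ge mzy$ with $m':=p(1)\le(1+\eps)m$. Put $a_0:=1$ and $a_{j+1}:=m'\lceil a_j/m\rceil$. Then $a_{j+1}zx\ge a_jzy$, and hence $a_nzx^n\ge zy^n$. From $a_{j+1}\le(1+\eps)(a_j+m)$ we get $a_n\le(1+\eps)^n(1+2m/\eps)$. Removing $z$ by~\eqref{size_bound}, where $v$ is now a natural number, we find
\begin{equation}\label{tradeoff}
	k_n\lesssim\eps n+R+\log\tfrac1\eps\qquad\text{for all }n.
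\end{equation}
It remains to use Theorem~\ref{main} with $\eps\asymp n^{-2/(L+2)}$.
\end{proof}

The following converse is proved in Section~\ref{examples}.

\begin{thm}\label{optimal}
For every rational $L\ge1$, there are a finitely presented Strassen preordered semiring and nonzero elements $x,y$ such that the presentation forces $x\ge y$ with exponent $L$ and
\[
	k_n\gtrsim n^{L/(L+2)}\qquad(n\to\infty).
\]
Moreover, for $u=1$, $r=2$ and $\eps\to0$, every certificate of type~\ref{add} or~\ref{cat} has size $\gtrsim\eps^{-L/2}$, and every certificate of type~\ref{pow} has $n\gtrsim\eps^{-1-L/2}$.
\end{thm}

This leaves one gap between the upper and the lower bounds.

\begin{prob}
Do Theorem~\ref{main} and Corollary~\ref{strassen_rate} hold without the logarithmic factors?
\end{prob}

\section{Proof of Theorem~\ref{main}}\label{proofs}

A \emph{refutation} of a finite family of real polynomials $(P_i)_{i\in I}$, where $0\notin I$, is an identity
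\[
	Q_0+\sum_{i\in I}Q_iP_i=0,\qquad Q_0,Q_i\in\R_+[X],\quad Q_0\ne0.
\]
It shows that the inequalities $P_i\ge0$ have no solution in $\R_{>0}^d$. Its \emph{degree} is the largest degree of the multipliers $Q_0,Q_i$.

Refutations allow for \emph{case distinctions}. Suppose that the family has a refutation after adjoining a polynomial $G$, with multiplier $Q$, and another one after adjoining $-G$, with multiplier $Q'$. If $Q$ and $Q'$ are nonzero, then $Q'$ times the first identity plus $Q$ times the second refutes the original family. Otherwise one of the two already does. So a case distinction costs at most the sum of the degrees.

Most of the work goes into the following statement, in which no semiring appears.

\begin{thm}\label{core}
Let $P_i\in\R[X]$, $i\in I$, have degree at most $D$ and coefficients in $[-1,1]$. Suppose that $\min_iP_i\le-\eta$ on $[1,2]^d$, where $0<\eta\le\frac14$. Then the $P_i$ together with all $X_j-1$ and $2-X_j$ have a refutation of degree at most
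\[
	C\eta^{-1/2}\big(\log\tfrac1\eta\big)^C,
\]
where $C$ depends only on $d$, $D$ and $|I|$.
\end{thm}

We will find holomorphic multipliers on small ellipsoids, and then glue them by means of one convex function which is sufficiently curved on each ellipsoid. The gradient of this function determines the degree.

Until Theorem~\ref{core} is proved, constants depend only on $d$, $D$ and $|I|$. We may assume that $D\ge1$ and that $\eta$ is small. We include the polynomials $X_j-1$ and $2-X_j$ among the $P_i$. The $P_i$ have Lipschitz constant $O(1)$ on $[0,9]^d$, so that after shrinking $\eta$ by a constant factor,
\begin{equation}\label{margin}
	\min_iP_i\le-\eta\quad\text{on }[0,9]^d.
\end{equation}

\subsection*{Analytic charts}

A semialgebraic set or function has \emph{bounded complexity} if it is described by $O(1)$ polynomials of degree $O(1)$, with arbitrary real coefficients. Such objects form finitely many semialgebraic families, so that the usual constructions, including semialgebraic choice, preserve bounded complexity.

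Let $\square:=(0,1)^d$. By a \emph{neighbourhood} of $\square$ we mean the set of points of $\CC^d$ at distance less than $c$ from $\square$, where $c\gtrsim1$. A function $\square\to\R$ is \emph{tame} if it is semialgebraic of bounded complexity and extends holomorphically to a neighbourhood. Sums, products and derivatives of tame functions are tame. The next lemma is a form of the Bernstein inequality of~\cite{RY}; we include a proof.

\begin{lem}\label{bernstein}
A tame function $F$ satisfies $|F|\lesssim\sup_\square|F|$ on a neighbourhood of $\square$. If $0<t\le F\le2t$ on $\square$, then $\re F\ge t/2$ on a neighbourhood of $\square$.
\end{lem}

\begin{proof}
On its neighbourhood $\Omega$, the function $F$ satisfies $Q(\theta,F(\theta))=0$ for a nonzero polynomial $Q$ of bounded degree. If the first claim fails, then there are such functions $F_n$ with $\sup_\square|F_n|\le1$ which are unbounded on a compact subset of $\Omega$. After normalizing and passing to a subsequence, their polynomials $Q_n$ converge to some $Q\ne0$. Let $Y$ be the zero set of the leading coefficient of $Q$ with respect to its last variable.

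Let $E\subseteq\Omega\setminus Y$ be compact and connected, and let it meet $\square$. For large $M>1$, the polynomial $Q$ has no zero on $E\times\{|T|=M\}$, and hence neither has $Q_n$ for large $n$. By connectedness, $|F_n|<M$ on $E$. Since $\Omega\setminus Y$ is connected and meets $\square$, the $F_n$ are locally uniformly bounded on it. Every point of $\Omega$ is the centre of a small complex disc whose boundary misses $Y$. The maximum principle on small translates of this disc shows that the $F_n$ are locally uniformly bounded on $\Omega$, a contradiction. The second claim follows from the first by Cauchy's estimates.
\end{proof}

We use the following consequence of Kurdyka's decomposition into $L$-regular cells~\cite{kurdyka}, in its version for families~\cite[Section~1]{KP}. Up to a null set, a bounded semialgebraic set of bounded complexity is the union of $O(1)$ subsets, each of which has the form
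\begin{equation}\label{cell}
	\{(s',s_d)\mid s'\in A',\ f_-(s')<s_d<f_+(s')\}
\end{equation}
in suitable orthonormal coordinates. Here $A'$ is open, $f_-<f_+$ are $C^1$ functions with $|\nabla f_\pm|\lesssim1$, and all these data are semialgebraic of bounded complexity.

\begin{lem}\label{charts}
Let $A\subseteq\R^d$ lie in a ball of radius $O(1)$ around $0$, and let $h_l:A\to\R$ be $O(1)$ functions, with $A$ and the $h_l$ semialgebraic of bounded complexity. For $0<\tau\le\frac14$, there are $(\log\frac1\tau)^{O(1)}$ maps $\Phi:\square\to A$ whose images cover $A$ up to measure $\tau$, such that:
\begin{enumerate}[label=(\roman*)]
\item The components of $\Phi$ and the functions $h_l\circ\Phi$ are tame.
\item There are $0<\rho_1,\dots,\rho_d\lesssim1$, depending on $\Phi$, with $|\partial_j\Phi|\lesssim\rho_j$ and $|\det D\Phi|\gtrsim\rho_1\cdots\rho_d$ on $\square$.
\end{enumerate}
\end{lem}

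\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. It suffices to miss a set of measure $\tau(\log\frac1\tau)^{O(1)}$, since $\tau$ can be replaced by a power of itself.

For each $l$, choose a squarefree polynomial $Q_l(X,T)$ of bounded degree, and of positive degree in $T$, which vanishes on the graph of $h_l$. Let $\Xi(X)\neq0$ be the product of the leading coefficients and discriminants of the $Q_l$ with respect to $T$, and of a polynomial of bounded degree which vanishes at all discontinuities of the $h_l$. Normalize $\Xi$ so that its largest coefficient has modulus $1$. By the standard estimate for polynomial sublevel sets, the part of $A$ where $|\Xi|<\tau^{C}$ has measure at most $\tau$ for a suitable constant $C$. Split the rest into $O(\log\frac1\tau)$ sets on which $|\Xi|$ varies by a factor of at most $2$, and split these into cells~\eqref{cell}.

In each cell, discard the part where $f_+-f_-<\tau$. Split the rest of $A'$ into $O(\log\frac1\tau)$ sets on which $\rho_d\le f_+-f_-\le2\rho_d$ for some $\rho_d$. Apply the induction hypothesis to each of these sets and the functions $f_\pm$. For every resulting map $\Phi'$, put
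\[
	\Phi(\theta',\theta_d):=\big(\Phi'(\theta'),\ (1-\theta_d)f_-(\Phi'(\theta'))+\theta_df_+(\Phi'(\theta'))\big).
\]
These maps have tame components and cover enough of $A$. They satisfy (ii) because $|\nabla f_\pm|\lesssim1$ and $\det D\Phi=((f_+-f_-)\circ\Phi')\det D\Phi'$.

By Lemma~\ref{bernstein}, $\Xi\circ\Phi$ has no zero on a neighbourhood of $\square$. On this convex set, the roots of $Q_l(\Phi(\theta),T)$ form pairwise disjoint holomorphic branches. The continuous function $h_l\circ\Phi$ coincides on $\square$ with one of them, and is therefore tame.
\end{proof}

\subsection*{Local multipliers and a convex weight}

Put $B:=[\frac14,8]^d$. Exponentials and logarithms of vectors are taken componentwise, so that $B\supseteq\exp([-1,2]^d)$.

\begin{lem}\label{multipliers}
There are semialgebraic functions $\lambda_i$ on $B$ of bounded complexity with $\eta\lesssim\lambda_i\lesssim1$, such that
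\[
	\sigma:=-\sum_i\lambda_iP_i\qquad\text{and}\qquad\Lambda:=\sum_i\lambda_i\nabla P_i
\]
satisfy $\sigma\ge\eta/2$ and $|\Lambda|\lesssim\sqrt\sigma$.
\end{lem}

\begin{proof}
Fix $s\in B$. For a large constant $M$, the functions $t\mapsto P_i(t)-M|t-s|^2$ are concave on $[0,9]^d$. By~\eqref{margin} and the minimax theorem, a convex combination of them is at most $-\eta$ everywhere on this box. Increasing each weight by a small multiple of $\eta$ gives $\lambda_i$ with
\[
	M|t-s|^2-\sum_i\lambda_iP_i(t)\ge\eta/2\qquad(t\in[0,9]^d).
\]
At $t=s$ this says $\sigma\ge\eta/2$. Moving from $s$ in the direction $\Lambda$ by a small constant times $\sqrt\sigma$ gives $\sqrt\sigma\,|\Lambda|\lesssim\sigma$, as in Glaeser's inequality. Finally, use semialgebraic choice.
\end{proof}

\begin{prop}\label{weight}
There is a smooth convex function $U:\R^d\to\R$ with
\[
	|\nabla U|\le\eta^{-1/2}\big(\log\tfrac1\eta\big)^{O(1)}
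\]
such that for every $c\in[-1,2]^d$, there is a real matrix $A$ with $\|A\|\lesssim1$ and $\|A^{-1}\|\lesssim\eta^{-1/2}$ which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{curved} $U(c+Aw)\ge U(c)+\nabla U(c)\cdot Aw+|w|^2$ for all $w\in\R^d$ with $|w|\le1$.
\item\label{holo} On the unit ball of $\CC^d$, there are holomorphic functions $\mu_i$, $i\in I\cup\{0\}$, with $|\mu_i|\lesssim1$, $\re\mu_i\gtrsim\eta$ and
\[
	\mu_0(w)+\sum_{i\in I}\mu_i(w)P_i(e^{c+Aw})=0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: charts.} Split $B$ into $(\log\frac1\eta)^{O(1)}$ sets of bounded complexity on which $\sigma$ and all $\lambda_i$ vary by a factor of at most $2$. Apply Lemma~\ref{charts} to each set and the functions $\lambda_i$, with $\tau=\eta^{d+1}$. This gives $(\log\frac1\eta)^{O(1)}$ charts $\Phi$. By comparing volumes, every point of $B$ is within $\eta$ of the image of one of them.

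Fix a chart, and put $\Gamma:=\log\Phi$ and $t:=\inf\sigma\circ\Phi\ge\eta/2$. We regard $\lambda_i$, $\sigma$ and $\Lambda$ as tame functions of $\theta$. By Lemma~\ref{bernstein}, there is a neighbourhood $\Omega$ of $\square$ on which $\Gamma$ is holomorphic and
\[
	|\partial_j\Gamma|\lesssim\rho_j,\qquad|\lambda_i|\lesssim1,\qquad\re\lambda_i\gtrsim\eta,\qquad\re\sigma\ge t/2,\qquad|\Lambda|\lesssim\sqrt t.
\]
For $s\in\CC^d$ near $\Phi(\theta)$, we have
\[
	-\sum_i\lambda_i(\theta)P_i(s)=\sigma(\theta)-\Lambda(\theta)\cdot(s-\Phi(\theta))+O(|s-\Phi(\theta)|^2).
\]
Hence there is a constant $\kappa>0$ such that
\begin{equation}\label{tube}
	-\re\sum_i\lambda_i(\theta)P_i(e^\zeta)\ge\eta/8\qquad\text{if }\theta\in\Omega\text{ and }|\zeta-\Gamma(\theta)|\le\kappa\sqrt\eta.
\end{equation}

Let $\gamma>0$ be a small constant and $\delta:=\gamma\sqrt\eta$. The implied constants in the rest of this proof do not depend on $\gamma$. Replace each chart by $O(\gamma^{-d})$ reparametrizations $\theta\mapsto\theta_*+\gamma\theta$ with $\theta_*\in\square$, chosen so that the images of $[-\frac12,\frac12]^d$ cover $\square$, and replace $\rho_j$ by $\gamma\rho_j$. Permute the variables so that the $\rho_j$ are nonincreasing. Let $k$ be the number of $j$ with $\rho_j\ge\delta$, and put $\omega_j:=\max\{\rho_j,\delta\}$.

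The matrix $F$ with columns $F_j:=\partial_j\Gamma(0)/\rho_j$ satisfies $\|F\|,\|F^{-1}\|\lesssim1$. We can write
\[
	\Gamma(\theta)=\Gamma(0)+\sum_{j=1}^d\rho_j\big(\theta_jF_j+N_j(\theta_1,\dots,\theta_j)\big),
\]
where
\[
	N_j:=\int_0^{\theta_j}\big(\rho_j^{-1}\partial_j\Gamma(\theta_1,\dots,\theta_{j-1},\vartheta,0,\dots,0)-F_j\big)\,d\vartheta.
\]
The bound $|\partial_j\Gamma|\lesssim\rho_j$ now holds on a polydisc of radius $\gtrsim1/\gamma$. By Cauchy's estimates, $N_j$ and its derivatives up to order two are $O(\gamma)$ on the polydisc of radius $2$.

\emph{Step 2: a convex function for each chart.} Fix smooth cutoffs $\chi_j$ which equal $1$ on $[-1,1]^j$ and are supported in $(-2,2)^j$. Define $\Psi:\R^d\to\R^d$ by
\[
	\Psi(z):=\Gamma(0)+Fz+\sum_{j\le k}\rho_j\,(\chi_jN_j)(z_1/\rho_1,\dots,z_j/\rho_j).
\]
Then $\|D\Psi-F\|\lesssim\gamma$ everywhere, so $\Psi$ is a diffeomorphism with $\|(D\Psi)^{-1}\|\lesssim1$. The $j$th summand vanishes unless $|z_l|\le2\rho_l$ for all $l\le j$, and for these $l$ we have $\rho_j/\rho_l^2\le1/\omega_l$. Therefore
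\begin{equation}\label{second}
	|D^2\Psi(z)[v,v]|\lesssim\gamma|v|_z^2,\qquad\text{where}\quad|v|_z^2:=\sum_{j\,:\,|z_j|\le2\omega_j}\frac{|v_j|^2}{\omega_j}.
\end{equation}
Put $V(z):=\sum_j(\omega_j^2+z_j^2)^{1/2}$ and $U_\Gamma:=V\circ\Psi^{-1}$, so that $|\nabla U_\Gamma|\lesssim1$. If $\Psi(z(t))$ is an affine function of a real variable $t$, then $D\Psi\,z''=-D^2\Psi[z',z']$, and so $|z''|\lesssim\gamma|z'|_z^2$. For small $\gamma$, it follows that
\begin{equation}\label{convex}
	\frac{d^2}{dt^2}V(z(t))=D^2V[z',z']+\nabla V\cdot z''\ge\big(5^{-3/2}-O(\gamma)\big)|z'|_z^2\ge\tfrac1{12}|z'|_z^2.
\end{equation}
Thus $U_\Gamma$ is convex. We take $U:=10^4\delta^{-1}\sum_\Gamma U_\Gamma$, summing over all charts.

\emph{Step 3: the ellipsoids.} Given $c$, choose a chart and $\theta\in[-\frac12,\frac12]^d$ with $c=\Gamma(\theta)+O(\eta)$. We have $\Psi(\rho_1\theta_1,\dots,\rho_d\theta_d)=\Gamma(\theta)+O(\gamma\delta)$, and $\eta\le\gamma\delta$ for small $\eta$. Hence $z^0:=\Psi^{-1}(c)$ satisfies $|z^0_j|\le\frac34\omega_j$. Put
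\[
	J:=\tfrac18\operatorname{diag}\big(\sqrt{\delta\omega_1},\dots,\sqrt{\delta\omega_d}\big),\qquad A:=D\Psi(z^0)\,J.
\]
Then $\|A\|\lesssim1$ and $\|A^{-1}\|\lesssim\delta^{-1}$.

For real $w$ with $|w|\le1$, let $z(t):=\Psi^{-1}(c+tAw)$. Then $J^{-1}z'(0)=w$ and
\[
	|J^{-1}z''|\lesssim\gamma\delta^{-1}|z'|_z^2\lesssim\gamma|J^{-1}z'|^2.
\]
For small $\gamma$, this implies $\frac12|w|\le|J^{-1}z'|\le2|w|$ on $[0,1]$. In particular $|z_j(t)|\le\omega_j$, and so $|z'|_z^2=\frac{\delta}{64}|J^{-1}z'|^2\ge\frac\delta{256}|w|^2$. Integrating~\eqref{convex} twice proves~\ref{curved}, since the other summands of $U$ are convex.

For complex $w$ with $|w|\le1$, the point $z:=z^0+Jw$ satisfies $|z_j|\le\omega_j$. Put $\theta(z):=(z_1/\rho_1,\dots,z_k/\rho_k,0,\dots,0)$. At real points near $z^0$, the map $\Psi$ agrees with the holomorphic map
\[
	z\longmapsto\Gamma(\theta(z))+\sum_{j>k}z_jF_j,
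\]
which obeys~\eqref{second} on the whole polydisc $|z_j|\le\omega_j$. Taylor's formula gives $c+Aw=\Gamma(\theta(z))+O(\delta)$. So~\eqref{tube} applies when $\gamma$ is small. We obtain~\ref{holo} by putting $\mu_i(w):=\lambda_i(\theta(z^0+Jw))$ for $i\in I$ and defining $\mu_0$ by the required identity.
\end{proof}

\subsection*{Gluing the multipliers}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $K:=C_1\log\frac1\eta$ for a large constant $C_1$, on which the implied constants below do not depend. Put
\[
	W(\xi):=8KU(\xi)+|\xi|^2,\qquad N:=\lceil8K\sup|\nabla U|\rceil+5,\qquad R:=N+\lceil C_2K\eta^{-1/2}\rceil,
\]
where $2\|A^{-1}\|\le C_2\eta^{-1/2}$ for all matrices of Proposition~\ref{weight}. Let $\mathcal A:=\Z^d\cap[-R,R]^d$. It suffices to find a refutation by Laurent polynomials in which the $Q_i$ with $i\in I$ have exponents in $\mathcal A$, since we can then multiply by a monomial.

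Suppose that there is none. By Tucker's theorem of the alternative, there is a linear functional $\varphi$ on Laurent polynomials such that $\varphi(a):=\varphi(X^a)>0$ for all $a$, and
\begin{equation}\label{state}
	\varphi(X^aP_i)\ge0\qquad(a\in\mathcal A,\ i\in I).
\end{equation}
In particular, $\varphi(a)\le\varphi(a+e_j)\le2\varphi(a)$ for $a\in\mathcal A$.

Let $W^*(a):=\max_\xi(a\cdot\xi-W(\xi))$. Its gradient is $\frac12$-Lipschitz, because $W-|\xi|^2$ is convex. Choose $a\in\mathcal A$ which maximizes $\log\varphi(a)-W^*(a)$, and put $c:=\nabla W^*(a)$. Then $a=8K\nabla U(c)+2c$. Comparison with $a-e_j$ and with $a+e_j$ gives
\begin{align*}
	c_j-\tfrac12&\le W^*(a)-W^*(a-e_j)\le\log2&&\text{if }a_j>-R,\\
	c_j+\tfrac12&\ge W^*(a+e_j)-W^*(a)\ge0&&\text{if }a_j<R.
\end{align*}
Since $a_j=\pm R$ would imply $\pm c_j>2$, neither can occur. Hence $c\in[-1,2]^d$ and $|a|_\infty\le N$.

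Take $A$ and the $\mu_i$ from Proposition~\ref{weight} for this $c$. For $v\in\Z^d$, write $\bar v:=A^{\mathsf T}v/(2K)$. If $|\bar v|\le1$, then $a+v\in\mathcal A$. By~\ref{curved} and convexity,
\[
	W(c+Aw)-W(c)-a\cdot Aw\ge8K\min\{|w|^2,|w|\}\qquad(w\in\R^d).
\]
For $|\bar v|\le1$, this gives $W^*(a+v)\le W^*(a)+c\cdot v+K|\bar v|^2/8$. By the choice of $a$,
\begin{equation}\label{growth}
	\varphi(a+v)\le\varphi(a)\,e^{c\cdot v+K|\bar v|^2/8}\qquad(|\bar v|\le1).
\end{equation}

We now turn the $\mu_i$ into Laurent polynomials. With $\beta:=1/(2\sqrt d)$, put
\[
	G_i(v):=\re\int_{[-\beta,\beta]^d}\mu_i(\ii t)\,e^{-Kt\cdot t-2\ii Kt\cdot\bar v}\,dt.
\]
Write $P_0:=1$ and $P_i=\sum_bp_{ib}X^b$. Since $2Kt\cdot\bar b=At\cdot b$, property~\ref{holo} yields
\begin{equation}\label{exact}
	\sum_{i\in I\cup\{0\}}\sum_bp_{ib}\,e^{c\cdot b}\,G_i(v-b)=0\qquad(v\in\Z^d).
\end{equation}
Let $|\bar v|\le\beta/2$. Shift the contour of each $t_j$ in turn by $-\ii\bar v_j$; the point $\ii t$ stays in the unit ball. On the connecting sides we have $t=t'-\ii t''$, where each $t''_l$ lies between $0$ and $\bar v_l$, and some $|t'_j|$ equals $\beta$. There the exponential has modulus $e^{-K(|t'|^2+2t''\cdot\bar v-|t''|^2)}\le e^{-K\beta^2}$. Therefore
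\[
	G_i(v)=e^{-K|\bar v|^2}\int_{[-\beta,\beta]^d}\re\mu_i(\bar v+\ii t)\,e^{-K|t|^2}dt+O(e^{-K\beta^2}).
\]
For large $C_1$, we conclude that
\begin{equation}\label{gauss}
	\eta K^{-d/2}e^{-K|\bar v|^2}\lesssim G_i(v)\lesssim e^{-K|\bar v|^2}\qquad(|\bar v|\le\beta/2).
\end{equation}

Put
\[
	Q_i:=\sum_{|\bar v|\le\beta/3}e^{-c\cdot v}G_i(v)X^{a+v},\qquad E:=\sum_{i\in I\cup\{0\}}Q_iP_i.
\]
The $Q_i$ have nonnegative coefficients. By~\eqref{state} and~\eqref{gauss},
\[
	\varphi(E)\ge\varphi(Q_0)\ge G_0(0)\varphi(a)\gtrsim\eta K^{-d/2}\varphi(a).
\]
On the other hand, $|\bar b|\le\beta/12$ for all exponents $b$ of the $P_i$, since $\|A\|\lesssim1$ and $K$ is large. So the coefficient of $X^{a+v}$ in $E$ vanishes if $|\bar v|>5\beta/12$, and by~\eqref{exact} also if $|\bar v|\le\beta/4$. There are $O((K\eta^{-1/2})^d)$ remaining $v$. For each of them, the coefficient is $O(e^{-c\cdot v-K\beta^2/36})$ by~\eqref{gauss}, while $\varphi(a+v)\le\varphi(a)e^{c\cdot v+K\beta^2/40}$ by~\eqref{growth}. Hence
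\[
	\varphi(E)\lesssim(K\eta^{-1/2})^de^{-K\beta^2/360}\varphi(a).
\]
For large $C_1$ and small $\eta$, the two estimates contradict each other.
\end{proof}

\subsection*{From refutations to certificates}

From now on, constants may depend on the finite system and on $u,x,y$, but not on $r$ or $\eps$. We first enlarge the box and make the multipliers integral.

\begin{lem}\label{integral}
Let $\ell\ge2$ be a power of two, $M\ge4$ an integer, and $0<\eta\le1/M$. Let $P_i\in M^{-1}\Z[X]$ be $O(1)$ polynomials with degree and coefficients $O(1)$, such that $\min_iP_i\le-\eta$ on $[\frac1{2\ell},2\ell]^d$. Then the polynomials $MP_i$, $\ell-X_j$ and $\ell X_j-1$ have a refutation with multipliers in $\N[X]$ of size at most $\ell^{O(1)}\eta^{-1/2}(\log\frac1\eta)^{O(1)}$.
\end{lem}

\begin{proof}
Cut the box at the powers of two into $O((\log\ell)^d)$ boxes. Rescale each to $[1,2]^d$ and apply Theorem~\ref{core} to the $P_i+\eta/2$. After normalizing the coefficients, the margin is $\eta\ell^{-O(1)}$. By case distinctions along the cuts, the polynomials
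\[
	MP_i+M\eta/2,\qquad(\ell-X_j)+\ell,\qquad(\ell X_j-1)+\tfrac12
\]
have a refutation of degree $R_0\le\ell^{O(1)}\eta^{-1/2}(\log\frac1\eta)^{O(1)}$. Let $H$ run through the polynomials in the statement. We have found $Q_H\in\R_+[X]$, not all zero, such that coefficientwise
\[
	G:=-\sum_HQ_HH\ge\frac\eta2\sum_HQ_H.
\]
Scale the $Q_H$ so that their largest coefficient is a large number $N$, attained at $X^{a_0}$, and round all coefficients up. Now $G\in\Z[X]$ has degree at most $R_1=R_0+O(1)$. For an integer $E\lesssim M+\ell$, all its coefficients are at least $-E$, and the one at $X^{a_0}$ is at least $\eta N/2-E$.

Telescoping along a monotone lattice path writes $\ell^{|a-a_0|_1}X^{a_0}-X^a$ as an $\N[X]$-combination of the $\ell-X_j$ and $\ell X_j-1$. Add $E$ times this combination to $\sum_HQ_HH$, for every monomial $X^a\ne X^{a_0}$ of degree at most $R_1$. This raises the corresponding coefficients of $G$ by $E$, and lowers the one at $X^{a_0}$ by at most $E(R_1+1)^d\ell^{2R_1}$. For a suitable $N$ with $\log N\lesssim R_1\log\ell+\log\frac1\eta$, the result is a nonzero element of $\N[X]$, which serves as $Q_0$.
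\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a quantity \emph{admissible} if it is at most $r^{O(1)}\eps^{-L/2}(\log\frac1\eps)^{O(1)}$. Take $v=\pi(u)$ as in Remark~\ref{bounds}. Put $M:=\lceil3/\eps\rceil$, and let $\ell$ be the least power of two with $\ell\ge2\pi(r)$, so that $\ell\le r^{O(1)}$.

The best constant $C_B$ for $B=[\frac1{2\ell},2\ell]^d$ is a nondecreasing semialgebraic function of $\ell$, and hence polynomially bounded~\cite[Proposition~2.6.1]{BCR}. So on this box we have $\hat y-\hat x\le\ell^{C_0}\nu^{1/L}$ and $\hat x\ge\ell^{-C_0}$ for a constant $C_0>0$. Put $\eta:=(2M\ell^{2C_0})^{-L}$. At each point of the box, either some $p_i-q_i$ is below $-\eta$, or $\nu\le\eta$ and
\[
	\hat y-\big(1+\tfrac1M\big)\hat x\le-\frac{\ell^{-C_0}}{2M}\le-\eta.
\]
Lemma~\ref{integral} therefore gives an identity
\[
	Z_0+\sum_iQ_i(p_i-q_i)+Z_1\big(M\hat y-(M+1)\hat x\big)+\sum_jA_j(\ell-X_j)+\sum_jB_j(\ell X_j-1)=0
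\]
with multipliers in $\N[X]$ of admissible size and $Z_0\ne0$. Put $Z_2:=\sum_j(A_j+B_jX_j)$, $z_l:=Z_l(g)$ and $w:=\sum_iQ_i(g)q_i(g)$. Move the negative terms to the other side and evaluate at $g$. Using $p_i(g)\ge q_i(g)$, $v\ge g_j$ and $vg_j\ge1$, we get
\begin{equation}\label{first}
	(M+1)z_1x+vz_2+w\ge z_0+Mz_1y+\ell z_2+w.
\end{equation}

Next we absorb the terms containing $z_2$. Let $k$ be the least integer with $2^k\ge M\ell^2$, and put $h:=\sum_{j=0}^{k-1}v^j\ell^{k-1-j}$. Then $vh=v^k+h'$ and $\ell h=\ell^k+h'$, where $h':=\sum_{j=1}^{k-1}v^j\ell^{k-j}$. Define
\[
	z:=hz_0+Mhyz_1+\ell^kz_2,\qquad w':=hyw+h'z_2y.
\]
Multiplying~\eqref{first} by $hy$ and using $v^2x\ge y$ gives
\[
	\big((M+1)hyz_1+v^{k+2}z_2\big)x+w'\ge zy+w'.
\]
Multiply this by $m_0:=M\ell^k$. With $p_0:=(M+1)\ell^k+M\pi^{k+2}$, we obtain
\[
	p_0(u)zx+m_0w'\ge m_0zy+m_0w'.
\]
Applying this inequality $N$ times shows that $Np_0(u)zx+m_0w'\ge Nm_0zy$ for every $N\in\N$.

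Both $z$ and $m_0w'$ are values at $(g,u)$ of polynomials of admissible size, and the first polynomial is nonzero. By~\eqref{size_bound}, we have $z\ne0$ and $v^szx\ge m_0w'$ for an admissible $s\in\N$. Take $N:=\ell^s$, $m:=Nm_0$ and $p:=Np_0+\pi^s$. These have admissible size, $p(u)zx\ge mzy$ holds, and
\[
	\frac{p(r)}m\le1+\frac1M+2^{-k}\ell^2+\frac1{m_0}\le1+\frac3M\le1+\eps.
\]
This is a certificate of type~\ref{cat}.

By construction, $p-m\in\N[T]$. Since $v\ge x$, the polynomial $(p-m)\pi$ gives a certificate of type~\ref{add} with accuracy $\eps\pi(r)$. Replacing $\eps$ by $\eps/\pi(r)$ keeps the size admissible.

Finally, use a certificate of type~\ref{cat} with accuracy $\eps/3$ and admissible size $s'$. By induction $p(u)^nzx^n\ge m^nzy^n$, and~\eqref{size_bound} turns this into
\[
	v^{2s'}p(u)^nx^n\ge m^ny^n.
\]
We have $\pi(r)^{2s'}p(r)^n\le(1+\eps)^nm^n$ as soon as $n$ exceeds a constant times $\eps^{-1}s'\log r$. This gives the certificates of type~\ref{pow}.
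\end{proof}

\section{Lower bounds and an application to the tropical Vergleichsstellensatz}\label{examples}

Our lower bounds come from additive functionals which are monotone but not multiplicative. If $\varphi:\N[X]\to\R_+$ is additive, then declaring $p\succeq q$ when $\varphi(hp)\ge\varphi(hq)$ for all monomials $h$ defines a semiring preorder. Hence $\varphi$ is monotone on a finitely presented semiring as soon as $\succeq$ contains the defining relations. We first use this construction to show that some finiteness assumption is needed.

\begin{ex}\label{no_rate}
Let $e:\N\to\R_+$ be concave and nondecreasing, with $e(0)=0$ and $e(n)=o(n)$. Every sublinear sequence is bounded for $n\ge1$ by such a function. Give $\N[W]$ the preorder $\succeq$ defined by $\varphi(W^a):=2^{e(a)}$. Then $1\le W^n\le\lceil2^{e(n)}\rceil$ for all $n$. So this semiring is Strassen preordered, and every monotone homomorphism to $\R_+$ sends $W$ to $1$. But $2^k\ge W^n$ implies $k\ge e(n)$.
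\end{ex}

For the finitely presented examples, $W$, $X$ and $Y$ are single variables. Put
\[
	\Delta:=X+X^{-1}-2,\qquad H:=(2X+2X^{-1}-5)^2.
\]
Both are nonnegative for $X>0$, and at $X=2^{\pm1}$ we have $H=0$ and $\Delta=\frac12$. A relation $G\ge0$ with a Laurent polynomial $G$ stands for the inequality obtained by clearing powers of $X$ and moving the negative terms to the other side. Both examples contain the relations
\begin{equation}\label{box}
	2W-1\ge0,\qquad2-W\ge0,\qquad4X-1\ge0,\qquad4-X\ge0.
\end{equation}

Let $R$ be a large integer, $R^{-3}\le\epsilon\le\frac14$, and $n\le R/(4\epsilon)$. Put
\[
	f(a):=(1-\epsilon)^a(1+2\epsilon)^{\min\{a,n\}},
\]
and define $\varphi:=\varphi_0+\varphi_1$ on $\R[W,X^{\pm1}]$ by
\[
	\varphi_0(W^aX^b):=(1-\epsilon)^a(2^b+2^{-b}),\qquad
	\varphi_1(W^aX^b):=\begin{cases}f(a)\cos(b/R)&\text{if }|b|\le R,\\0&\text{otherwise.}\end{cases}
\]
Thus $\varphi_1$ is a growing wave, and $\varphi_0$ is a sum of two evaluations which dominates this wave where it is cut off. We have
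\begin{equation}\label{gain}
	\varphi(1)=3,\qquad\varphi(W^n)\ge f(n)\ge(1+\epsilon/2)^n.
\end{equation}
Let $\mu:=2-2\cos(1/R)\asymp R^{-2}$. For the polynomials $G$ used below and $|b|\le R-3$, the quotient $\varphi_1(W^aX^bG)/\varphi_1(W^aX^b)$ is computed by the substitutions
\begin{equation}\label{wave}
	\Delta\mapsto-\mu,\qquad H\mapsto H_0:=(1+2\mu)^2,\qquad W-1\mapsto t:=\frac{f(a+1)}{f(a)}-1\in[-\epsilon,\epsilon],
\end{equation}
whenever $G$ is a polynomial in $\Delta$, $H$ and $W$ which is affine in $W$.

\begin{lem}\label{edge}
Let $G$ be a combination of the monomials $W^jX^l$ with $j\in\{0,1\}$ and $|l|\le3$, with coefficients of modulus at most $R^3$. Suppose that $G(1-\epsilon,2^{\pm1})\ge\epsilon/2$, and that $\varphi_1(W^aX^bG)\ge0$ whenever $|b|\le R-3$. If $R$ exceeds an absolute constant, then $\varphi(W^aX^bG)\ge0$ for all $a\in\N$ and $b\in\Z$. This applies in particular to the polynomials in~\eqref{box}.
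\end{lem}

\begin{proof}
We have $\varphi_0(W^aX^bG)\ge\frac\epsilon2(1-\epsilon)^a2^{|b|}$. Since $(1+2\epsilon)^n\le e^{R/2}$, we also have $|\varphi_1(W^aX^bG)|\lesssim R^3e^{R/2}(1-\epsilon)^a$. As $e^{1/2}<2$, the first term dominates for $|b|>R-3$. The polynomials in~\eqref{box} satisfy the hypotheses because $|t|\le\frac14$ and $\frac12\le\cos(b/R)\le1$ for $|b|\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Write $L=\alpha/\beta$ with integers $\alpha\ge\beta\ge1$. Let $S$ be $\N[W,X,Y]$ with the relations~\eqref{box}, $1\le Y\le2$, and
\begin{align*}
	G_1&:=-H\big((Y-1)^\alpha+\Delta\big)-(W-1)\Delta\ge0,\\
	G_2&:=H(Y-1)^\beta-(W-1)\ge0.
\end{align*}
Evaluation at $(1,1,1)$ is monotone and the generators are bounded, so $S$ is Strassen preordered. Take $x:=1$ and $y:=W$.

To check the exponent, consider a point of a compact set with violation $\nu$. We may assume $W\ge1$ there. Put $Y_+:=\max\{Y-1,0\}=Y-1+O(\nu)$. The first relation gives $HY_+^\alpha\lesssim\nu$, and then the second gives
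\[
	W-1\lesssim HY_+^\beta+\nu\lesssim(HY_+^\alpha)^{1/L}+\nu\lesssim\nu^{1/L}.
\]

For large $R$, extend $\varphi$ to $S$ by substituting $Y:=1+(\mu/2)^{1/\alpha}\in[1,2]$, and take $\epsilon:=(\mu/2)^{1/L}\asymp R^{-2/L}$. At $(1-\epsilon,2^{\pm1})$ we have $G_1=\epsilon/2$ and $G_2=\epsilon$. The substitutions~\eqref{wave} turn $G_1$ into $\mu(H_0/2+t)\ge0$ and $G_2$ into $H_0\epsilon-t\ge0$. By Lemma~\ref{edge}, $\varphi$ is monotone on $S$.

Given large $n$, take the least $R$ with $n\le R/(4\epsilon)$. Then $\epsilon n\asymp R\asymp n^{L/(L+2)}$. By~\eqref{gain}, there are $c>0$ and $n_0$ such that for all $n\ge n_0$ and all $m,m'\in\N$,
\begin{equation}\label{lower}
	m'\ge mW^n\ \text{ in }S\quad\Longrightarrow\quad m'\ge m\exp\big(c\,n^{L/(L+2)}\big).
\end{equation}
This proves the bound on $k_n$. Raising a certificate of type~\ref{pow} to the power $n_0$ and applying~\eqref{lower} gives $\eps n\gtrsim n^{L/(L+2)}$, that is, $n\gtrsim\eps^{-1-L/2}$.

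Since $x=1$, a certificate of type~\ref{add} is also one of type~\ref{cat}, with $m+p$ in place of $p$. If a certificate of either type has size $s$, then~\eqref{tradeoff} gives
\[
	n^{L/(L+2)}\lesssim\eps n+s+\log\tfrac1\eps\qquad(n\ge n_0).
\]
Choosing $n:=\lfloor c'\eps^{-1-L/2}\rfloor$ with a small constant $c'>0$ yields $s\gtrsim\eps^{-L/2}$.
\end{proof}

We finish with the tropical version. Let $u$ be power universal, and for nonzero $x,y$ now let $k_n$ be the least $k$ with $u^kx^n\ge y^n$. Write $\mathbb{TR}_+:=(\R\cup\{-\infty\},\max,+)$. Fritz's Vergleichsstellensatz~\cite[Theorem~7.15]{partI} states that $k_n=o(n)$ if and only if
\begin{equation}\label{test}
	\phi(x)\ge\phi(y)\quad\text{for all monotone homomorphisms }\phi:S\to\R_+\text{ and }\phi:S\to\mathbb{TR}_+.
\end{equation}
The polynomial dependence on $r$ in Theorem~\ref{main} lets us determine the worst-case rate up to a constant factor.

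\begin{thm}\label{tropical}
If $S$ is finitely presented with a power universal element $u$, and nonzero $x,y\in S$ satisfy~\eqref{test}, then $k_n=O(n/\log n)$. There is an example of this kind with $k_n\gtrsim n/\log n$ as $n\to\infty$.
\end{thm}

\begin{proof}
Let $S=\N[X_1,\dots,X_d]$. We may assume that both sides of each defining relation are nonzero. We first show that $Cz'x\ge z'y$ for some integer $C\ge2$ and some nonzero $z'\in S$. This says that $Cx\ge y$ in the preordered semifield of fractions of $S$. By~\cite[Theorem~6.6]{partI}, the preorder of this semifield is the intersection of the total semifield preorders extending it. So we may work in one such extension, provided that $C$ does not depend on it.

Let $\mathcal M$ be the finite set of exponent vectors occurring in $x$, $y$ and the $p_i,q_i$. Choose a linear order $\succ$ on $\mathcal M$ such that $a\succ b$ implies $X^a\ge X^b$. For each of these polynomials $q$, let $\lead q$ be its largest exponent. Then $X^{\lead q}\le q\le C_0X^{\lead q}$, where $C_0$ bounds the sums of coefficients. Hence $X^b\le C_0X^a$ for every pair $(a,b)$ in the list consisting of the pairs $a\succ b$ and the pairs $(\lead p_i,\lead q_i)$.

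If $\xi\in\R^d$ satisfies $(a-b)\cdot\xi\ge0$ for all pairs in this list, then $q\mapsto\max_{a\in\operatorname{supp}q}a\cdot\xi$ is a monotone homomorphism $S\to\mathbb{TR}_+$. So~\eqref{test} gives $(\lead x-\lead y)\cdot\xi\ge0$. By Farkas' lemma, some positive integer multiple $N(\lead x-\lead y)$ is an $\N$-combination of the vectors $a-b$. Multiplying the corresponding inequalities gives $y^N\le(Cx)^N$, and hence $y\le Cx$ by totality. There are only finitely many orders on $\mathcal M$, so one $C$ works for all extensions.

Now let $M\ge4$. Apply Lemma~\ref{loj} and Theorem~\ref{main} with $r:=C^M$ and $\eps:=1/M$. We get a certificate of type~\ref{cat} and size $2^{O(M)}$, and therefore
\[
	p(u)^Mzx^M\ge m^Mzy^M,\qquad rz'x^M\ge z'y^M.
\]
Let $e:=\deg p^M$, $h:=\sum_{j=1}^er^{e-j}u^j$ and $z'':=m^Mzz'(r^e+h)$. Since $p(r)^M\le3m^M$, the coefficient of $T^j$ in $p^M$ is at most $3m^Mr^{-j}$. Thus $r^ep(u)^M\le3m^M(r^e+h)$. We also have $rh\le u(r^e+h)$. It follows that
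\[
	z''y^M\le r^ep(u)^Mzz'x^M+rh\,m^Mzz'x^M\le(3+u)\,z''x^M.
\]
Here $z''$ is a nonzero polynomial of size $2^{O(M)}$. Iterate this inequality $\lfloor n/M\rfloor$ times, remove $z''$ by~\eqref{size_bound}, and use $y\le v^2x$ for the remaining factors. As $v$ and $3+u$ are bounded by powers of $u$, we obtain $k_n\lesssim n/M+2^{O(M)}$. Taking $M$ to be a small multiple of $\log n$ proves the upper bound.

For the example, let $S$ be $\N[W,X,Y]$ with the relations~\eqref{box}, $Y\ge2$, and
\[
	G:=-YH\Delta-(W-1)\ge0.
\]
Then $u:=Y$ is power universal. The elements $x:=1$ and $y:=W$ satisfy~\eqref{test}: for real homomorphisms this follows from $G\ge0$, and for tropical ones from $W\le2$. For large $n$, take $R:=n$ and $\epsilon:=\frac14$, and extend $\varphi$ by substituting $Y:=1/\mu\asymp n^2$. Then $G(1-\epsilon,2^{\pm1})=\epsilon$, and~\eqref{wave} turns $G$ into $H_0-t\ge0$. So $\varphi$ is monotone by Lemma~\ref{edge}. By~\eqref{gain}, $u^k\ge W^n$ implies $3\mu^{-k}\ge(9/8)^n$, and hence $k\gtrsim n/\log n$.
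\end{proof}

\end{document}
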